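\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Nv}{\mathsf N}
\newcommand{\Ph}{\mathfrak P}
\newcommand{\Del}{\mathsf D_{\mathrm{Del}}}
\newcommand{\Cons}{\mathsf D_{\mathrm{cons}}}
\newcommand{\Ctf}{\mathsf D_{\mathrm{ctf}}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\iHom}{R\mathcal Hom}
\newcommand{\Qlb}{\overline{\Q}_\ell}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
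\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{The triangulation problem for Deligne's $\ell$-adic derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the $\ell$-adic derived category of \emph{Weil II}, an inverse limit of triangulated categories, is itself triangulated. We prove that this happens exactly when its morphisms lift uniquely to the homotopy coherent limit. Over a finitely generated field it happens only if the field is finite, and over the $S$-integers of a number field only if $S$ is finite. It does happen over every field of $\ell$-cohomological dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{derived category of constructible $\ell$-adic sheaves} is the setting for the theories of weights and of perverse sheaves. Its original definition, due to Deligne \cite[1.1.2--1.1.3]{weil2}, is a limit construction. Let $X$ be a Noetherian scheme on which the prime $\ell$ is invertible. Let $E$ be a finite extension of $\Q_\ell$ with ring of integers $\cO$, and put $\cO_n=\cO/\ell^n\cO$. The constructible complexes of $\cO_n$-modules of finite Tor-dimension form a triangulated category $\Ctf(X,\cO_n)$, and Deligne's category is
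\begin{equation}\label{eq:deligne}
\Del(X,\cO)=2\text{-}\!\varprojlim_n \Ctf(X,\cO_n).
\end{equation}
An object is a sequence of complexes $K_n$ with isomorphisms $K_{n+1}\otimes^{\mathbb L}_{\cO_{n+1}}\cO_n\cong K_n$, and a morphism is a compatible sequence of morphisms. Inverting $\ell$ gives $\Del(X,E)$, and the colimit over all $E$ is $\Del(X,\Qlb)$. We write $\Lambda$ for any of the rings $\cO$, $E$, $\Qlb$.

Since cones are not functorial, the definition does not provide a triangulation of \eqref{eq:deligne}. The classical result needs a finiteness hypothesis:

\begin{thm}[{\cite[1.1.2]{weil2}, \cite[2.2.14--2.2.15]{bbd}}]\label{thm:classical}
Assume that all groups of morphisms in the categories $\Ctf(X,\cO_n)$ are finite. Then $\Del(X,\cO)$ is triangulated, a triangle being distinguished when all its reductions are.
\end{thm}

The hypothesis holds for schemes of finite type over $\Z[1/\ell]$. It also holds for schemes of finite type over a field $k$ such that
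\begin{equation}\label{eq:F}\tag{F}
H^i(k,M)\text{ is finite for all $i$ and all finite $\ell$-primary Galois modules $M$}.
\end{equation}
Finite and separably closed fields satisfy \eqref{eq:F}, whereas $\Q$, $\mathbb F_q(t)$ and $\C(t)$ do not. The \emph{triangulation problem} asks whether $\Del(X,\Lambda)$ is still triangulated when finiteness fails.

Later work avoided this problem by changing the definition \cite{ekedahl,behrend,lo,bs}. The resulting category $\Cons(X,\cO)$ is always triangulated: it is the homotopy category of the limit of the \emph{enhancements} of the categories $\Ctf(X,\cO_n)$, see \cite{hrs}. There is a comparison functor
\begin{equation}\label{eq:comparison}
\Phi\colon \Cons(X,\Lambda)\to\Del(X,\Lambda),
\end{equation}
which is known to be an equivalence in the classical cases \cite[\S7.2]{hrs}. It has been understood since the work of Tate \cite{tate} and Jannsen \cite{jannsen} that, over a field such as $\Q$, the groups $\varprojlim H^i(X,\Z/\ell^n)$ differ from continuous cohomology by $\limone$ terms; see also \cite[\S1]{bs}. So the two categories may differ, and the older one is generally regarded as unsuitable in that generality. This does not decide whether it has a triangulation of its own. We know of no published example without one, and of no positive result over a field violating \eqref{eq:F}.

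Our first theorem answers the problem by a criterion. It holds for any tower of enhanced triangulated categories, and its proof is short.

\begin{thm}[Theorem \ref{thm:criterion}]
Let $\Lambda=\cO$ or $E$. The following are equivalent:
\begin{enumerate}
\item $\Del(X,\Lambda)$ admits a triangulation, for some shift functor and some class of triangles;
\item every monomorphism in $\Del(X,\Lambda)$ splits;
\item $\bigl(\limone\Hom(K_n,L_n)\bigr)\otimes_\cO\Lambda=0$ for all objects $K,L$;
\item the functor \eqref{eq:comparison} is an equivalence.
\end{enumerate}
\end{thm}

We then decide the criterion for number fields and for all function fields. By a \emph{variety} we mean a nonempty separated scheme of finite type over a field.

\begin{thm}[Theorem \ref{thm:fields}]
Let $k$ be a number field, or a finitely generated transcendental extension of an arbitrary field of characteristic different from $\ell$. Let $X$ be a variety over $k$. Then $\Del(X,\Lambda)$ admits a triangulation if and only if some finite extension of $k$ has $\ell$-cohomological dimension at most $1$.
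\end{thm}

Thus there is no triangulation for any variety over $\Q$, $\mathbb F_q(t)$, $\Q_p(t)$ or $\C(s,t)$, not even for a point with $\Qlb$-coefficients. In the other direction, Theorem \ref{thm:vanishing} extends Theorem \ref{thm:classical}, with the same distinguished triangles, to fields such as $\C(t)$, $\mathbb R(t)$, $\Q^{\mathrm{ab}}$ and $\C(t)(\!(s)\!)$. Finally, over number rings the classical hypothesis cannot be weakened at all:

\begin{thm}[Theorem \ref{thm:integers}]
Let $F$ be a number field and let $S$ be any set of finite primes containing those above $\ell$. Let $X$ be separated of finite type over the ring $O_{F,S}$ of $S$-integers, with nonempty generic fibre. Then $\Del(X,\Lambda)$ admits a triangulation if and only if $S$ is finite.
\end{thm}

The set $S$ may be arbitrarily sparse, so density theorems do not apply. We use instead an $\ell$-adic transcendence theorem of Waldschmidt and Emsalem.

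\section{Towers and $\ell$-adic complexes}

This section collects standard material. All schemes are Noetherian with $\ell$ invertible, and $G_k$ is the absolute Galois group of a field $k$. For an abelian group $A$, we write $A[m]$ for the kernel of multiplication by $m$.

\subsection{Towers of abelian groups}

A tower $(A_n)$ is \emph{Mittag-Leffler} if, for each $n$, the images of $A_m\to A_n$ stabilise. We use the following facts freely (see \cite[\S3.5]{weibel} for background).
\begin{enumerate}
\item Towers of finite groups, and towers with surjective transition maps, are Mittag-Leffler. So are quotients and extensions of Mittag-Leffler towers.
\item A Mittag-Leffler tower has $\limone=0$. If its limit vanishes too, then it is \emph{pro-zero}: for each $n$, some map $A_m\to A_n$ is zero.
\item A short exact sequence of towers gives a six-term exact sequence in $\varprojlim$ and $\limone$. In particular, $\limone$ is right exact.
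\end{enumerate}

\subsection{Towers of stable categories}

Let
\[
\cdots\to\cC_3\xrightarrow{r_2}\cC_2\xrightarrow{r_1}\cC_1
\]
be a tower of stable $\infty$-categories and exact functors. We write $h\cC_n$ for the triangulated homotopy categories; $\Hom$ always denotes morphisms in a homotopy category.

\begin{defin}
The \emph{naive limit} $\Nv$ is the additive category whose objects are sequences $K_n\in\cC_n$ with isomorphisms $r_nK_{n+1}\cong K_n$ in $h\cC_n$, and whose morphisms are
\[
\Nv(K,L)=\varprojlim\Hom(K_n,L_n).
\]
The \emph{coherent limit} is the limit $\cC=\varprojlim\cC_n$ of $\infty$-categories.
\end{defin}

The $\infty$-category $\cC$ is stable and its projections are exact \cite[Theorem 1.1.4.4]{ha}. The indexing category is freely generated by the arrows $n+1\to n$. Hence an object of $\cC$ is given by objects $K_n$ and equivalences $r_nK_{n+1}\to K_n$ in $\cC_n$, with no further data. The mapping spectra of $\cC$ are the limits of those of the $\cC_n$, so there is a Milnor exact sequence, natural in $K$ and $L$:
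\begin{equation}\label{eq:milnor}
0\to\limone\Hom(K_n,L_n[-1])\to\Hom(K,L)\to\varprojlim\Hom(K_n,L_n)\to0.
\end{equation}

\subsection{Constructible complexes}

Let $\cC_n$ be the standard enhancement of $\Ctf(X,\cO_n)$, and let $r_n$ be derived extension of scalars. Then $\Nv=\Del(X,\cO)$, and we put $\Cons(X,\cO)=h\cC$. The categories $\Cons(X,E)$ and $\Cons(X,\Qlb)$ are obtained from it as before.

\begin{prop}[{\cite[\S6]{bs}, \cite[Theorem 1.6]{hrs}}]\label{prop:proetale}
The category $\Cons(X,\cO)$ is equivalent to the category of constructible complexes of $\cO$-modules on the pro-\'etale site of $X$, in such a way that $K_n=K\otimes^{\mathbb L}_\cO\cO_n$. If $X$ is a variety, this category is closed under $\iHom$.
\end{prop}

In this description $L_n$ is the cone of $\ell^n\colon L\to L$. By adjunction, the reduction of $\iHom(K,L)$ is $\iHom_{\cO_n}(K_n,L_n)$. Setting $H^j=\Hom(K,L[j])$, we also obtain exact sequences of towers
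\begin{equation}\label{eq:uct}
0\to H^j/\ell^n\to\Hom(K_n,L_n[j])\to H^{j+1}[\ell^n]\to0.
\end{equation}
The transition maps are the projections on the left and multiplication by $\ell$ on the right.

\section{The lifting problem}

For any tower of stable categories, forgetting homotopies gives a functor
\[
\Phi\colon h\cC\to\Nv.
\]
A \emph{lift} of an object or a morphism of $\Nv$ is a preimage under $\Phi$. We write $\Ph(K,L)$ for the kernel of $\Phi$ on $\Hom(K,L)$. This ideal behaves like the ideal of phantom maps in stable homotopy theory, and the arguments of this section are familiar from that setting \cite{cs}.

\begin{lemma}\label{lemma:lifts}
The functor $\Phi$ is full and essentially surjective, and
\begin{equation}\label{eq:kernel}
\Ph(K,L[1])\cong\limone\Hom(K_n,L_n).
\end{equation}
The composition of any two morphisms in $\Ph$ is zero.
\end{lemma}

\begin{proof}
To lift an object, choose for each $n$ an equivalence representing the given isomorphism $r_nK_{n+1}\cong K_n$. Fullness and \eqref{eq:kernel} follow from \eqref{eq:milnor}.

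Let $\psi\in\Ph(L,M)$. Composition with $\psi$ maps the sequence \eqref{eq:milnor} for $(K,L)$ to the one for $(K,M)$. On the $\limone$ terms this map is induced by the morphisms $\psi_n$, which are zero. Hence it kills $\Ph(K,L)$.
\end{proof}

\begin{prop}\label{prop:unique}
The functor $\Phi$ reflects isomorphisms, and every object of $\Nv$ has a unique lift up to isomorphism. If the groups $\Hom(K_n,L_n[-1])$ vanish, or are merely finite, then every morphism $\Phi K\to\Phi L$ has a unique lift.
\end{prop}

\begin{proof}
Suppose that $\Phi(f)$ is invertible, and let $g$ lift its inverse. Then $gf$ and $fg$ differ from the identities by elements of square zero, so they are invertible, and so is $f$. Together with fullness, this gives uniqueness for objects. The last claim follows from \eqref{eq:milnor}.
\end{proof}

The two limits therefore have the same isomorphism classes of objects, and they differ only through the non-uniqueness of lifts of morphisms.

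\section{Triangulations and derived limits}

\subsection{The criterion}

Let $R$ be $\Z$ or $\Q$. For an additive category $\mathsf A$, let $\mathsf A_R$ be the category with the same objects and with groups of morphisms $\mathsf A(K,L)\otimes_\Z R$. For instance, $\Del(X,\cO)_\Q=\Del(X,E)$. If $\mathsf A$ is triangulated, so is $\mathsf A_R$.

\begin{lemma}\label{lemma:mono}
Let $\varphi\in\Ph(K,L[1])$, and choose a distinguished triangle in $h\cC$
\[
L\xrightarrow{\,i\,}M\to K\xrightarrow{\varphi}L[1].
\]
Then $\Phi(i)$ is a monomorphism in $\Nv_R$. If it splits, then $\varphi$ vanishes in $\Ph(K,L[1])\otimes R$.
\end{lemma}

\begin{proof}
Since $\varphi_n=0$, each $i_n$ is a split monomorphism in $h\cC_n$. So $\Phi(i)$ is a monomorphism in $\Nv$. It remains one in $\Nv_R$ because $R$ is flat.

Assume that it splits in $\Nv_R$. Clearing denominators and using fullness, we find $\rho\colon M\to L$ in $h\cC$ and an integer $a$, invertible in $R$, such that
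\[
\rho i=a+\varepsilon,\qquad \varepsilon\in\Ph(L,L).
\]
By Lemma \ref{lemma:lifts}, we have $(a-\varepsilon)\rho i=a^2$. Since $i[1]\circ\varphi=0$, it follows that $a^2\varphi=0$.
\end{proof}

\begin{thm}\label{thm:criterion}
For a tower of stable $\infty$-categories and for $R=\Z$ or $\Q$, the following are equivalent:
\begin{enumerate}
\item $\Nv_R$ admits a structure of triangulated category;
\item every monomorphism in $\Nv_R$ splits;
\item $\bigl(\limone\Hom(K_n,L_n)\bigr)\otimes R=0$ for all $K,L\in\Nv$;
\item $\Phi\colon(h\cC)_R\to\Nv_R$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u\colon A\to B$ be a monomorphism in a triangulated category. Complete it to a distinguished triangle $C\xrightarrow{w}A\xrightarrow{u}B\to C[1]$. From $uw=0$ we get $w=0$, so $u$ splits. Thus (1) implies (2).

Assume (2), and lift $K,L\in\Nv$ to $\cC$. Lemma \ref{lemma:mono} gives $\Ph(K,L[1])\otimes R=0$, which is (3) by \eqref{eq:kernel}. By Lemma \ref{lemma:lifts}, (3) implies (4). Finally, (4) implies (1) by transport of structure.
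\end{proof}

\begin{remark}
A tower of countable groups has $\limone=0$ if and only if it is Mittag-Leffler \cite{gray}. So, if the groups of morphisms in the $h\cC_n$ are countable, $\Nv$ is triangulated exactly when all the towers $\Hom(K_n,L_n)$ are Mittag-Leffler. For constructible complexes, \eqref{eq:uct} gives $\Ph(K,L)=\bigcap_n\ell^n\Hom(K,L)$. Hence $\Del(X,\cO)$ is triangulated exactly when all groups of morphisms of $\Cons(X,\cO)$ are $\ell$-adically separated.
\end{remark}

\subsection{A vanishing result}

We say that a $\Z_\ell$-module has \emph{bounded torsion} if a single power of $\ell$ kills its torsion submodule.

\begin{lemma}\label{lemma:bounded}
Let $K,L\in\Cons(X,\cO)$. The tower $\Hom(K_n,L_n[j])$ is Mittag-Leffler if and only if $\Hom(K,L[j+1])$ has bounded torsion.
\end{lemma}

\begin{proof}
We use \eqref{eq:uct}, whose left tower has surjective transition maps. If $H^{j+1}$ has bounded torsion, the right tower is pro-zero, so the middle one is Mittag-Leffler.

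Conversely, assume that the middle tower is Mittag-Leffler. Then so is the right one. Both maps in
\[
H^j\to\varprojlim\Hom(K_n,L_n[j])\to\varprojlim H^{j+1}[\ell^n]
\]
are surjective, by \eqref{eq:milnor} and \eqref{eq:uct}, and their composition is zero. So the right tower has zero limit, and it is pro-zero. In particular, $\ell^m$ kills $H^{j+1}[\ell^{m+1}]$ for some $m$. Then $H^{j+1}$ has no element of order $\ell^{m+1}$, so $\ell^m$ kills all its torsion.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $\widetilde k/k$ be a Galois extension such that $\widetilde k$ satisfies \eqref{eq:F} and $\Gamma=\Gal(\widetilde k/k)$ has an open subgroup of $\ell$-cohomological dimension at most $1$. Let $X$ be a variety over $k$. Then
\[
\Phi\colon\Cons(X,\Lambda)\to\Del(X,\Lambda)
\]
is an equivalence. In the resulting triangulation of $\Del(X,\cO)$, a triangle is distinguished if and only if all its reductions are.
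\end{thm}

\begin{proof}
It is enough to treat $\Lambda=\cO$. Fix $K,L\in\Cons(X,\cO)$. We show that all the towers $\Hom(K_n,L_n[j])$ are Mittag-Leffler.

Suppose first that $\cd_\ell\Gamma\le1$, and put
\[
V^j_n=H^j\bigl(X_{\widetilde k},\iHom_{\cO_n}(K_n,L_n)\bigr).
\]
These form towers of discrete $\Gamma$-modules. They are finite, by the finiteness theorems of \cite[Th.\ finitude, \S1]{sga} and condition \eqref{eq:F} for $\widetilde k$. The Hochschild--Serre spectral sequence gives exact sequences of towers
\[
0\to H^1(\Gamma,V^{j-1}_n)\to\Hom(K_n,L_n[j])\to H^0(\Gamma,V^j_n)\to0.
\]
The groups on the right are finite. For the left tower, fix $n$. For large $m$, the image $I$ of $V^{j-1}_m\to V^{j-1}_n$ does not depend on $m$. Since $H^2(\Gamma,-)$ vanishes on $\ell$-primary modules, the map
\[
H^1(\Gamma,V^{j-1}_m)\to H^1(\Gamma,I)
\]
is surjective. So the images in $H^1(\Gamma,V^{j-1}_n)$ stabilise. Both outer towers are Mittag-Leffler, hence so is the middle one.

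In general, let $k'/k$ be the finite extension fixed by an open subgroup as in the hypothesis, and let $\pi\colon X_{k'}\to X$ be the projection. By the first case and Lemma \ref{lemma:bounded}, the groups $\Hom(\pi^*K,\pi^*L[j])$ have bounded torsion. The composition $L\to\pi_*\pi^*L\to L$ of unit and trace is multiplication by $[k':k]$. Therefore $[k':k]$ kills the kernel of
\[
\Hom(K,L[j])\to\Hom(\pi^*K,\pi^*L[j]),
\]
and the source has bounded torsion too. Applying Lemma \ref{lemma:bounded} again, we get the Mittag-Leffler property on $X$. By Theorem \ref{thm:criterion}, $\Phi$ is an equivalence.

It remains to identify the triangles. Reduction is exact, so only one implication needs proof. Let
\[
K\xrightarrow{f}L\xrightarrow{g}M\xrightarrow{h}K[1]
\]
have distinguished reductions, and choose a distinguished triangle
\[
K\xrightarrow{f}L\xrightarrow{i}C\xrightarrow{\delta}K[1].
\]
Let $P\in\Cons(X,\cO)$ be the cone of
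\[
(i^*,h_*)\colon\iHom(C,M)\to\iHom(L,M)\oplus\iHom(C,K[1]),
\]
and let $e\in\Hom(\cO,P)$ be the image of the pair $(g,\delta)$. Then $e=0$ if and only if there is $c\colon C\to M$ with $ci=g$ and $hc=\delta$. The reduction $e_n$ is the obstruction to the same problem in $\Ctf(X,\cO_n)$, and it vanishes by axiom (TR3). Hence $e\in\Ph(\cO,P)=0$, and $c$ exists. Each $c_n$ is an isomorphism by the five lemma, so $c$ is an isomorphism by Proposition \ref{prop:unique}. The given triangle is therefore distinguished.
\end{proof}

\begin{example}
The choice $\widetilde k=k$ recovers Theorem \ref{thm:classical} over fields satisfying \eqref{eq:F}. The choice $\widetilde k=k^{\mathrm{sep}}$ covers $\Q^{\mathrm{ab}}$ and the function fields of curves over separably closed or real closed fields. For $k=\C(t)(\!(s)\!)$, which has cohomological dimension $2$, one takes the maximal unramified extension.
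\end{example}

\subsection{Obstructed schemes}

All our negative results come from sheaves of rank one.

\begin{defin}
A scheme $Y$ is \emph{obstructed} if it carries a lisse $\Z_\ell$-sheaf $T$, free of rank one, such that
\[
\bigl(\limone H^1(Y,T/\ell^n)\bigr)\otimes\Q\neq0.
\]
A field is obstructed if its spectrum is.
\end{defin}

\begin{remark}\label{rem:finite}
A finite extension of an obstructed field is obstructed. Indeed, restriction and corestriction are maps of towers, and their composition is multiplication by a nonzero integer.
\end{remark}

\begin{prop}\label{prop:obstructed}
Let $j\colon Z\to X$ be an immersion and let $\pi\colon Y\to Z$ be a finite morphism with $Y$ obstructed. Then, for each choice of $\Lambda$, the category $\Del(X,\Lambda)$ has a monomorphism which does not split. In particular, it admits no triangulation.
\end{prop}

\begin{proof}
The sheaves
\[
K_n=j_!(\Z/\ell^n),\qquad L_n[-1]=j_!\pi_*(T/\ell^n)
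\]
are flat, constructible and compatible with reduction. They define objects of $\Del(X,\Z_\ell)$, which we lift to objects $K,L$ of $\Cons(X,\Z_\ell)$. Since $j_!$ is fully faithful and $\pi_*$ is exact,
\[
\Hom(K_n,L_n)=H^1(Y,T/\ell^n).
\]
By \eqref{eq:kernel}, there is an element $\varphi\in\Ph(K,L[1])$ of infinite order. Let $i\colon L\to M$ be as in Lemma \ref{lemma:mono}.

Extension of scalars to $\cO$ is exact, and it tensors the above tower with the finite free $\Z_\ell$-module $\cO$. So the image of $\varphi$ still lies in $\Ph$ and has infinite order. By Lemma \ref{lemma:mono}, the image of $i$ is a non-split monomorphism in $\Del(X,\cO)$ and in $\Del(X,E)$, for every $E$. Any finite collection of objects, morphisms and equalities in $\Del(X,\Qlb)$ is defined over some $E$. Hence the image of $i$ in that category is a non-split monomorphism too.
\end{proof}

The next lemma is our tool for recognising obstructed schemes.

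\begin{lemma}\label{lemma:tower}
Let $m_1,m_2,\dots$ be nonnegative integers tending to infinity, and consider the tower
\[
B_n=\bigoplus_{i\ge1}(\Z/\ell^n)[\ell^{m_i}],
\]
whose transition maps are the reductions. If $(A_n)\to(B_n)$ is a map of towers with finite cokernels, then $(\limone A_n)\otimes\Q\ne0$.
\end{lemma}

\begin{proof}
By right exactness, $\limone A_n\to\limone B_n$ is surjective. So it suffices to compute the target. Multiplication by $\ell^{m_i}$ in the $i$-th coordinate gives exact sequences
\[
0\to B_n\to\bigoplus_i\Z/\ell^n\to\bigoplus_i\ell^{m_i}(\Z/\ell^n)\to0.
\]
The middle tower has surjective transition maps, and its limit is the module $c_0\subset\prod_i\Z_\ell$ of sequences tending to zero. The limit of the right tower is $c_0\cap\prod_i\ell^{m_i}\Z_\ell$, which is all of $\prod_i\ell^{m_i}\Z_\ell$ because $m_i\to\infty$. Dividing the $i$-th coordinate by $\ell^{m_i}$, we obtain
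\[
\limone B_n\cong\Bigl(\prod_i\Z_\ell\Bigr)\Big/c_0 .
\]
The class of $(1,1,\dots)$ has infinite order.
\end{proof}

To apply it, we attach to a continuous homomorphism $\chi\colon G\to\Z_\ell$ the rank one module $T_\chi$ on which $g\in G$ acts by $(1+\ell^2)^{\chi(g)}$. We have
\[
v_\ell\bigl((1+\ell^2)^a-1\bigr)=2+v_\ell(a)\qquad(0\ne a\in\Z_\ell).
\]
So, if $D\subset G$ is a closed subgroup with $\chi(D)=\ell^m\Z_\ell$, then
\begin{equation}\label{eq:invariants}
H^0(D,T_\chi/\ell^n)=(\Z/\ell^n)[\ell^{m+2}],
\end{equation}
compatibly with reduction.

\section{Applications}

We first treat varieties over fields. For $\Q$ the constant sheaf already gives an obstruction. This is an instance of the phenomenon studied in \cite{tate,jannsen}, and we include the short argument.

\begin{lemma}\label{lemma:numberfield}
Every number field is obstructed.
\end{lemma}

\begin{proof}
By Remark \ref{rem:finite}, it suffices to treat $\Q$. The Kronecker--Weber theorem gives
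\[
H^1(\Q,\Z/\ell^n)=\bigoplus_p\Hom_{\mathrm{cont}}(\Z_p^\times,\Z/\ell^n).
\]
For $p\ne\ell$, a primitive root modulo $p$ identifies the summand at $p$ with $(\Z/\ell^n)[\ell^{v_\ell(p-1)}]$, compatibly in $n$. Choose distinct primes $p_i\equiv1\pmod{\ell^i}$, project onto the corresponding summands, and apply Lemma \ref{lemma:tower}.
\end{proof}

\begin{lemma}\label{lemma:functionfield}
Let $\kappa$ be a field of characteristic different from $\ell$ such that the Sylow pro-$\ell$ subgroups of $G_\kappa$ are infinite. Then $\kappa'(t)$ is obstructed for some finite extension $\kappa'/\kappa$.
\end{lemma}

\begin{proof}
We first find $\kappa'$ with a continuous surjection $\chi\colon G_{\kappa'}\to\Z_\ell$. If $\kappa(\mu_{\ell^\infty})/\kappa$ is infinite, its Galois group is open in $\Z_\ell^\times$ and has a quotient $\Z_\ell$. Otherwise, we may enlarge $\kappa$ so that it contains $\mu_{\ell^\infty}$. Since $\ell$ still divides the order of $G_\kappa$, some finite extension $\kappa'$ has a cyclic extension of degree $\ell$, say $\kappa'(c^{1/\ell})$. The Kummer character of $c$ is then a surjection $G_{\kappa'}\to\Z_\ell(1)\cong\Z_\ell$.

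Let $\kappa_i$ be the fixed field of $\chi^{-1}(\ell^i\Z_\ell)$. By the primitive element theorem, it is the residue field of a closed point $x_i$ of $\mathbb A^1_{\kappa'}$. These points have distinct degrees. For a finite $\ell$-primary $G_{\kappa'}$-module $M$, Faddeev's exact sequence \cite[Part I, \S9]{gms} shows that the residue map
\[
H^1(\kappa'(t),M(1))\to\bigoplus_{x\in\mathbb A^1\text{ closed}}H^0(\kappa'(x),M)
\]
is surjective. It is also natural in $M$. Take $M=T_\chi/\ell^n$ and project onto the summands at the $x_i$. By \eqref{eq:invariants}, we get a surjection onto the tower of Lemma \ref{lemma:tower} with $m_i=i+2$. Hence $T=T_\chi(1)$ has the required property.
\end{proof}

\begin{thm}\label{thm:fields}
Let $k$ be a number field, or a finitely generated extension of transcendence degree $d\ge1$ of a field $k_0$ of characteristic different from $\ell$. Let $X$ be a variety over $k$, and let $\Lambda$ be any of $\cO$, $E$, $\Qlb$. The following are equivalent:
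\begin{enumerate}
\item $\Del(X,\Lambda)$ admits a triangulation;
\item $\Phi\colon\Cons(X,\Lambda)\to\Del(X,\Lambda)$ is an equivalence;
\item some finite extension of $k$ has $\ell$-cohomological dimension at most $1$;
\item $k$ is not a number field, $d=1$, and the Sylow pro-$\ell$ subgroups of $G_{k_0}$ are finite.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (4). An open normal subgroup of $G_{k_0}$ meeting a Sylow pro-$\ell$ subgroup trivially has order prime to $\ell$. Its fixed field $k_0'$ has $\cd_\ell k_0'=0$, so $\cd_\ell(kk_0')\le1$ by \cite[II.4.2]{serre}. This is (3). Theorem \ref{thm:vanishing}, with $\widetilde k=k^{\mathrm{sep}}$, shows that (3) implies (2), and (2) implies (1).

Now assume that (4) fails. We claim that $k$ has an obstructed finite extension. For number fields this is Lemma \ref{lemma:numberfield}. Otherwise, choose a transcendence basis $t_1,\dots,t_d$ and put $\kappa=k_0(t_1,\dots,t_{d-1})$. The Sylow pro-$\ell$ subgroups of $G_\kappa$ are infinite. For $d=1$ this is our assumption. For $d\ge2$ it holds because $\kappa(t_1^{1/\ell^i})/\kappa$ is separable of degree $\ell^i$. Since $k$ is finite over $\kappa(t_d)$, the claim follows from Lemma \ref{lemma:functionfield} and Remark \ref{rem:finite}.

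Let $x\in X$ be a closed point. By the claim and Remark \ref{rem:finite}, its residue field has an obstructed finite extension. Proposition \ref{prop:obstructed}, with $Z=\{x\}$, shows that (1) fails.
\end{proof}

\begin{coroll}
Let $X$ be a variety over a finitely generated field $k$. Then $\Del(X,\Lambda)$ admits a triangulation if and only if $k$ is finite.
\end{coroll}

\begin{proof}
Finite fields satisfy \eqref{eq:F}. Any other finitely generated field is a number field or is transcendental over its prime field. The absolute Galois group of a prime field has a quotient $\Z_\ell$, so condition (4) fails.
\end{proof}

\begin{remark}
For an arbitrary field, Theorem \ref{thm:criterion} remains a necessary and sufficient condition. We do not have a structural description of all the absolute Galois groups which satisfy it.
\end{remark}

We turn to rings of $S$-integers. The proof of Lemma \ref{lemma:numberfield} does not extend to them, since $v_\ell(p-1)$ may be bounded on an infinite set of primes. We need a character adapted to $S$.

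Fix an embedding $\overline\Q\subset\C_\ell$. Let $\mathcal L\subset\C_\ell$ be the $\Q$-vector space spanned by the $\ell$-adic logarithms of the algebraic numbers of absolute value $1$ in $\C_\ell$. Emsalem deduced the following statement from a theorem of Waldschmidt.

\begin{thm}[\cite{waldschmidt,emsalem}; see also \cite{roy}]\label{thm:transcendence}
Let $V\subset\C_\ell^e$ be a $\C_\ell$-linear subspace with $V\cap\Q^e=0$. Then $V\cap\mathcal L^e$ has finite dimension over $\Q$.
\end{thm}

Its use for studying split primes in $\Z_\ell$-extensions is also due to Emsalem. We give the deduction in the form we need. A prime $w$ of a number field $L$, lying above $p$, has \emph{degree one} if $L_w=\Q_p$. Recall that a continuous homomorphism $G_L\to\Z_\ell$ is unramified outside $\ell$.

\begin{lemma}\label{lemma:split}
Let $L$ be a number field and let $\chi\colon G_L\to\Z_\ell$ be a nonzero continuous homomorphism. Then $\chi(\Frob_w)=0$ for only finitely many primes $w\nmid\ell$ of degree one.
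\end{lemma}

\begin{proof}
View $\chi$ as a character of the id\`ele class group. The class number $h$ is finite, so $\chi$ is nonzero on $(O_L\otimes\Z_\ell)^\times$. On this group it has the form $\lambda\circ\log$, for a nonzero $\Q_\ell$-linear form $\lambda$ on $L\otimes\Q_\ell$. The embeddings $\tau_1,\dots,\tau_d\colon L\to\overline\Q$ identify $L\otimes\C_\ell$ with $\C_\ell^d$. Let $V\subset\C_\ell^d$ be the kernel of the linear extension of $\lambda$.

For $w\nmid\ell$, write $w^h=(\pi_w)$. By reciprocity,
\[
h\,\chi(\Frob_w)=\pm\lambda(\log\pi_w).
\]
So, if $\chi(\Frob_w)=0$, the vector $x_w=(\log\tau_j\pi_w)_j$ lies in $V\cap\mathcal L^d$.

Choose a surjection $q\colon\Q^d\to\Q^e$ with kernel $V\cap\Q^d$, given by an integer matrix. We have $e\ge1$, since $V\ne\C_\ell^d$. The kernel of $q$ on $\C_\ell^d$ is contained in $V$, so $q(V)\cap\Q^e=0$. By Theorem \ref{thm:transcendence}, the vectors $q(x_w)$ with $\chi(\Frob_w)=0$ span a finite-dimensional $\Q$-vector space. Let $(a_1,\dots,a_d)\ne0$ be the first row of $q$. The first coordinate of $q(x_w)$ is $\log\alpha_w$, where
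\[
\alpha_w=\prod_j\tau_j(\pi_w)^{a_j}.
\]

Suppose that $w$ has degree one and lies above $p$. For a prime $\mathfrak p\mid p$ of the Galois closure of $L$, the number of indices $j$ with $\tau_j^{-1}(\mathfrak p)=w$ is $[L_w:\Q_p]=1$. So the ideals generated by the $\tau_j(w)$ are pairwise coprime. It follows that $\alpha_w$ has nonzero valuation at some prime above $p$, and it is a unit away from $p$. For primes $w$ above distinct $p$, the numbers $\alpha_w$ are therefore multiplicatively independent. The kernel of $\log$ on units consists of roots of unity, so their logarithms are linearly independent over $\Q$. Hence only finitely many $p$ can occur.
\end{proof}

\begin{lemma}\label{lemma:character}
Let $S$ be an infinite set of finite primes of a number field $F$. There exist a finite extension $F'/F$, a continuous homomorphism $\chi\colon G_{F'}\to\Z_\ell$, and distinct primes $w_i'\nmid\ell$ of $F'$ above $S$, such that the elements $\chi(\Frob_{w_i'})$ are nonzero and tend to zero.
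\end{lemma}

\begin{proof}
For every prime $p>3$, one of $2,3,6,12$ is a cube modulo $p$. Indeed, $\mathbb F_p^\times$ modulo cubes has order $1$ or $3$, and in $\Z/3$ one of $x$, $y$, $x+y$, $2x+y$ always vanishes. So we may choose $a\in\{2,3,6,12\}$ with the following property, by Hensel's lemma. For $L=\Q(\sqrt[3]a)$, there are infinitely many distinct primes $p_i\neq\ell$ lying below both a prime $v_i\in S$ and a degree one prime $w_i$ of $L$.

The field $L$ has a complex place. By class field theory, there are two linearly independent continuous homomorphisms $\chi_1,\chi_2\colon G_L\to\Z_\ell$ \cite[Theorem 13.4]{washington}. After passing to a subsequence, the vectors
\[
\bigl(\chi_1(\Frob_{w_i}),\chi_2(\Frob_{w_i})\bigr)\in\Z_\ell^2
\]
converge. Choose a nonzero linear form on $\Z_\ell^2$ vanishing at their limit, and let $\chi\ne0$ be the corresponding combination of $\chi_1$ and $\chi_2$. Then $\chi(\Frob_{w_i})\to0$. By Lemma \ref{lemma:split}, all but finitely many of these values are nonzero, and we discard the others.

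The algebra $F\otimes_\Q L$ is a finite product of number fields. For each $i$, one of its factors has a prime $w_i'$ above both $v_i$ and $w_i$. Passing to a subsequence, we may assume that this is always the same factor $F'$. Restrict $\chi$ to $G_{F'}$. Then $\chi(\Frob_{w_i'})$ is a positive integer multiple of $\chi(\Frob_{w_i})$, which proves the claim.
\end{proof}

\begin{thm}\label{thm:integers}
Let $F$ be a number field and let $S$ be a set of finite primes containing those above $\ell$. Let $X$ be separated of finite type over $O_{F,S}$, with nonempty generic fibre, and let $\Lambda$ be any of $\cO$, $E$, $\Qlb$. Then $\Del(X,\Lambda)$ admits a triangulation if and only if $S$ is finite.
\end{thm}

\begin{proof}
If $S$ is finite, then $X$ is of finite type over $\Z[1/\ell]$, and Theorem \ref{thm:classical} applies.

Let $S$ be infinite. Choose a closed point of the generic fibre, with residue field $F_1$. Its closure in $X$ has an open subscheme $Z\cong\Spec O_{F_1,S_1}$, where $S_1$ contains all the primes above $S$. Apply Lemma \ref{lemma:character} to $(F_1,S_1)$, obtaining $F'$, $\chi$ and the primes $w_i'$. Let $S'$ be the set of primes of $F'$ above $S_1$, and put
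\[
Y=\Spec O_{F',S'},\qquad U=\Spec O_{F'}[1/\ell].
\]
The morphism $Y\to Z$ is finite. By Proposition \ref{prop:obstructed}, it suffices to show that $Y$ is obstructed.

The sheaf $T=T_\chi(1)$ is lisse on $U$. Take the localisation sequences for the finite sets of closed points of $U$ contained in $S'$, use purity, and pass to the colimit. This gives exact sequences, compatible in $n$:
\[
H^1(Y,T/\ell^n)\to\bigoplus_{w\in S',\ w\nmid\ell}H^0(\kappa(w),T_\chi/\ell^n)\to H^2(U,T/\ell^n),
\]
where $\kappa(w)$ is the residue field. The groups on the right are finite \cite[Chapter II]{milne}. So the first map has finite cokernel, and this remains true after projecting onto the summands at the $w_i'$. By \eqref{eq:invariants}, these summands form the tower of Lemma \ref{lemma:tower} with
\[
m_i=2+v_\ell\bigl(\chi(\Frob_{w_i'})\bigr).
\]
The $m_i$ are finite and tend to infinity, by Lemma \ref{lemma:character}. Hence $Y$ is obstructed.
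\end{proof}

\end{document}
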